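\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[H\"older exponent and linear response of Mather measures]
{The exact H\"older exponent and linear response of Mather measures at quasi-periodic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of Craig asks how the regularity of Mather measures is related to the arithmetic of the derivative of Mather's $\alpha$-function. We solve it at every analytic quasi-periodic torus of every analytic Tonelli Lagrangian on $\T^n$. In the Wasserstein distance, the H\"older exponent of the Mather measures as functions of the cohomology class is exactly $1/(1+\sigma)$, where $\sigma\le\infty$ is the Diophantine type of the frequency. No genericity assumption is needed. For $C^1$ potentials we show that the optimal exponent is $1/(1+2\sigma)$. We also prove linear response for all Mather measures, without restricting the parameters, under potentials of class $C^s$ with $s>1+\sigma$. This threshold is optimal.
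\end{abstract}

\maketitle

\section{Introduction}

Action-minimizing measures are the invariant objects that a convex Hamiltonian system retains when its invariant tori break up. They exist for every value of the parameters, so one can ask how fast they move when a parameter is changed. The variational principle gives upper semicontinuity, but no rate.

\medskip

Let $L$ be a Tonelli Lagrangian on $\T^n=\R^n/\Z^n$, $n\ge2$. For a cohomology class $c\in\R^n$ and a potential $V$, we denote by $\MM(c,V)$ the set of \emph{Mather measures} of $L-c\cdot v+V$, and we put $\MM(c)=\MM(c,0)$. Suppose that a class $c_0$ carries an invariant Lagrangian graph on which the flow is conjugate to a translation with non-resonant frequency $\omega$. We call this graph a \emph{quasi-periodic torus}. Then $\MM(c_0)$ consists of one measure $\mu_0$, and $\omega=\alpha'(c_0)$, where $\alpha$ is Mather's function.

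\smallskip

Let $W$ be the $1$-Wasserstein distance. The \emph{H\"older exponent} of $c\mapsto\MM(c)$ at $c_0$ is the supremum of the numbers $\beta\geq0$ such that
\[
\sup_{\mu\in\MM(c)}W(\mu,\mu_0)=O(|c-c_0|^\beta).
\]
The exponent of $\eps\mapsto\MM(c_0,\eps V)$ at $0$ is defined in the same way. We speak of \emph{linear response} when the averages of smooth observables are differentiable at the unperturbed parameter. The \emph{Diophantine type} of $\omega$ is
\[
\sigma=\sup\{\tau:\ |k\cdot\omega|\le|k|^{-\tau}\text{ for infinitely many }k\in\Z^n\}\in[n-1,\infty].
\]

\medskip

In the problem list \cite{B}, Craig asked for the relation between the regularity of Mather measures and the arithmetic properties of $\alpha'$ (we follow the formulation in \cite{SZZ}). Sorrentino, Zhang and Zhu \cite{SZZ} gave a partial answer: at a Diophantine torus the exponent in $c$ is at least $1/(n+1+\sigma)$. For potentials they obtained a modulus of continuity and, by KAM theory, linear response along a suitably adjusted family of classes $c_\eps$.

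The analogous question for perturbations of a translation is better understood. Galatolo and Sorrentino \cite{GS} found the sharp exponent for rotations of the circle. Tu, Zhang and Zhu \cite{TZZ} obtained the exponent $1/(1+\sigma)$ for perturbed linear flows on $\T^n$, showed that it is optimal for $n=2$, and pointed out that their estimate can be carried over to Mather measures.

\smallskip

The examples of optimality in these papers use vector fields or maps designed for the purpose. In Craig's problem the Lagrangian is given and only $c$ varies. At a high-order resonance the minimizing measures may then be decided by exponentially small terms about which nothing is known. This is the main difficulty that we address.

\medskip

Our results hold in every dimension $n\geq2$.

\begin{enumerate}
\item For \emph{every} analytic Lagrangian and every analytic quasi-periodic torus, the H\"older exponent of $c\mapsto\MM(c)$ equals $1/(1+\sigma)$. In particular, the Mather measures are H\"older continuous at $c_0$ if and only if $\alpha'(c_0)$ is Diophantine. See Theorem \ref{main}.

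\item For every smooth Lagrangian and torus, the exponent under a $C^1$ potential is at least $1/(1+2\sigma)$, with equality for some potential. See Theorem \ref{upper} and Proposition \ref{lacunary}.

\item If $\sigma<\infty$, linear response holds jointly in $(c,\eps)$, for all Mather measures, whenever $V\in C^s$ with $s>1+\sigma$. It fails for a potential belonging to all the spaces $C^s$ with $s<1+\sigma$. See Theorem \ref{response} and Proposition \ref{lacunary}.
\end{enumerate}

For almost every $\omega$ the exponent in item 1 is $1/n$, while the bound of \cite{SZZ} is $1/(2n)$. Item 1 settles Craig's problem at analytic quasi-periodic tori. We do not treat other kinds of Mather sets, and we do not prove the equality in item 1 for Lagrangians that are only smooth.

\medskip

We now describe the methods. The upper bounds rest on the principle, used in \cite{GS,SZZ,TZZ}, that a measure which is almost invariant under a Diophantine translation is close to Lebesgue measure. Linear response comes from convexity and one corrector, in the spirit of \cite{EG,Go}.

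For item 1 we must find a \emph{minimizing} measure that is not equidistributed in a resonant angle $k\cdot x$. Cheng \cite{Ch} constructed invariant tori at simple resonances without non-degeneracy assumptions, but invariance alone is not enough here. We argue by contradiction. If all nearby Mather measures are spread out in $k\cdot x$, a variational estimate forces the averaged resonant potential to be almost constant. This removes the obstruction to one step of a KAM scheme with a resonant frequency. The scheme converges to a resonant Lagrangian torus, whose subtori carry localized Mather measures.

\medskip

\noindent\textbf{Organization of the article.}
Section \ref{sec:stab} contains the setting, the upper bounds and the lower bounds for potentials. Section \ref{sec:resp} deals with linear response. In Section \ref{sec:exact} we determine the exponent in the cohomology class.

\section{Statistical stability of quasi-periodic Mather measures}\label{sec:stab}

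\subsection{Mather measures near a quasi-periodic torus}

Throughout, $L$, the torus and the conjugacy are of class $C^\infty$, and $H$ is the Hamiltonian of $L$. We write $m$ for Lebesgue measure on $\T^n$, $\av f=\int f\,dm$, and $\pi$ for the projection to $\T^n$. We identify $T\T^n$ with $T^*\T^n$ through $p=\partial_vL(x,v)$. The distance $W(\mu,\mu')$ is the supremum of $\int f\,d(\mu-\mu')$ over $1$-Lipschitz functions $f$.

A probability measure $\mu$ on $T\T^n$ with finite first moment is \emph{closed} if $\int\nabla\psi\cdot v\,d\mu=0$ for all $\psi\in C^1(\T^n)$. Its rotation vector is $\rho(\mu)=\int v\,d\mu$. For continuous $V$, the set $\MM(c,V)$ consists of the closed measures that minimize $\int(L-c\cdot v+V)\,d\mu$. We use the following standard facts, for which see \cite{Mat,Man,F,DFIZ}.

\begin{itemize}
\item[(M1)] The set $\MM(c,V)$ is not empty. For bounded $|c|$ and $\|V\|_\infty$, its elements are supported in a fixed compact set.
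\item[(M2)] For $V=0$ the minimum is $-\alpha(c)$, where $\alpha$ is convex. The measures $\mu\in\MM(c)$ are flow-invariant and satisfy $\rho(\mu)\in\partial\alpha(c)$. At least one of them is ergodic.
\item[(M3)] There is a function $u$, uniformly Lipschitz for bounded $c$, such that $H(x,c+\nabla u)=\alpha(c)$ almost everywhere. Along any Lipschitz curve the increment of $u$ is at most $\int(L-c\cdot v+\alpha(c))\,dt$. Equality holds along orbits in the support of a measure of $\MM(c)$.
\end{itemize}

We use the conjugacy as a coordinate, translate the fibres by the closed form that defines the torus, and subtract a constant. This changes distances on compact sets by bounded factors. We may therefore assume that $c_0=0$ and
\begin{equation}\label{normal}
H(x,p)=\omega\cdot p+Q(x,p),\qquad Q(x,p)=\tfrac12\,g(x)p\cdot p+O(|p|^3),
\end{equation}
with $g(x)$ positive definite. Then $L\ge0$, with equality only at $v=\omega$, and $\mu_0$ is Lebesgue measure on $\{p=0\}$.

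The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants independent of the small parameters and of the measure considered. On bounded sets we have
\begin{gather}
L\asymp Q\asymp|p|^2\asymp|v-\omega|^2,\qquad v=\omega+gp+O(|p|^2),\label{basic}\\
2L=p\cdot(v-\omega)+O(|p|^3),\label{cubic}\\
L(x,v)+H(x,q)-q\cdot v\gtrsim|p-q|^2.\label{young}
\end{gather}
We put $E(\mu)=(\int|p|^2d\mu)^{1/2}$ and $\tilde\alpha(c)=\alpha(c)-\omega\cdot c$.

Suppose that $u\in C^1$ solves $\omega\cdot\nabla u=V-\av V$, and let $P=c+\eps\nabla u$. Then every closed measure satisfies
\begin{equation}\label{action}
\int(L-c\cdot v+\eps V)\,d\mu=\eps\av V-c\cdot\omega+\int\big[L-P\cdot(v-\omega)\big]d\mu .
\end{equation}
The last integral vanishes for $\mu_0$. Hence every $\mu\in\MM(c,\eps V)$ satisfies
\begin{equation}\label{energy}
E(\mu)\lesssim\|P\|_\infty .
\end{equation}
Taking $V=0$ we also obtain $0\le\tilde\alpha(c)\lesssim|c|^2$.

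\subsection{Quantitative stability, upper bounds}

We write $\omega\in\mathcal D(\tau)$ if $|l\cdot\omega|\gtrsim|l|^{-\tau}$ for all $l\in\Z^n\setminus\{0\}$. This holds for every $\tau>\sigma$.

\begin{theorem}[H\"older stability]\label{upper}
Let $\omega\in\mathcal D(\tau)$, $|c|\le1$ and $\|V\|_{C^1}\le1$. Then every $\mu\in\MM(c,V)$ satisfies
\[
W(\mu,\mu_0)\lesssim|c|^{\frac1{1+\tau}}+\|V\|_{C^1}^{\frac1{1+2\tau}}.
\]
\end{theorem}

We need an observation of R\"ussmann \cite{R}. The numbers $l\cdot\omega$ with $|l|<2N$, among which is $0$, are at mutual distance $\gtrsim N^{-\tau}$. So the sum of the inverse squares of the non-zero ones is $\lesssim N^{2\tau}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{russ}
\sum_{N\le|l|<2N}\frac{|l|\,|\hat f(l)|}{|l\cdot\omega|}\lesssim N^{\tau+1-s}\|f\|_{H^s}.
\end{equation}
The next lemma is a version for closed measures of the estimates in \cite{GS,TZZ}.

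\begin{lemma}\label{closed}
If $\omega\in\mathcal D(\tau)$ and $\mu$ is closed, then
$W(\pi_*\mu,m)\lesssim\big(\int|v-\omega|\,d\mu\big)^{1/(1+\tau)}$.
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz with zero mean, and let $N\geq1$. Let $f_N$ be its convolution, at scale $1/N$, with a fixed Schwartz kernel of integral one whose Fourier transform is supported in the unit ball. Then $\|f-f_N\|_\infty\lesssim1/N$ and $\|f_N\|_{H^1}\lesssim1$. Summing \eqref{russ} over dyadic blocks shows that the solution of $\omega\cdot\nabla\psi=f_N$ satisfies $\|\nabla\psi\|_\infty\lesssim N^\tau$. Since $\mu$ is closed, $\int f_N\,d\mu=\int\nabla\psi\cdot(\omega-v)\,d\mu$. Therefore
\[
\Big|\int f\,d\mu\Big|\lesssim N^{-1}+N^\tau\int|v-\omega|\,d\mu ,
\]
and we optimize in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Comparing the actions of $\mu$ and $\mu_0$ gives
\[
\int L\,d\mu\le\int c\cdot(v-\omega)\,d\mu+\int V\,d(m-\pi_*\mu).
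\]
With $E=E(\mu)$, Lemma \ref{closed} yields $E^2\lesssim|c|E+\|V\|_{C^1}E^{1/(1+\tau)}$. Thus
\[
E\lesssim|c|+\|V\|_{C^1}^{(1+\tau)/(1+2\tau)}.
\]
Finally, $W(\mu,\mu_0)\le W(\pi_*\mu,m)+E\lesssim E^{1/(1+\tau)}$.
\end{proof}

\subsection{Quantitative stability, lower bounds for potentials}

\begin{proposition}\label{lacunary}
Let $\omega$ be non-resonant, of type $\sigma\le\infty$.
\begin{itemize}
\item[(i)] There is $V\in C^1$ such that $\eps\mapsto\MM(0,\eps V)$ has H\"older exponent exactly $1/(1+2\sigma)$.
\item[(ii)] There are $V\in\bigcap_{s<1+\sigma}C^s$ and $\eps_j\to0^+$ such that $|\rho(\mu_j)-\omega|/\eps_j\to\infty$ for every choice of $\mu_j\in\MM(0,\eps_jV)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $k_j\in\Z^n$ with $|k_j|\ge e^{j^2}$ such that $d_j=|k_j\cdot\omega|/|k_j|$ satisfies $\log(1/d_j)/\log|k_j|\to1+\sigma$. Let
\[
V=\sum_ja_jf_j,\qquad f_j(x)=1-\cos(2\pi k_j\cdot x),
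\]
with $a_j=(|k_j|\log|k_j|)^{-1}$ in case (i) and $a_j=d_j\log|k_j|$ in case (ii). Then $V$ has the stated regularity. Moreover $a_j\to0$ and $d_j/a_j\to0$. Replacing $(k_j)$ by a subsequence, we may assume that $\eps_j=jd_j^2/a_j$ satisfies
\[
\eps_j\Big(j+\sum_{i<j}a_i/d_i\Big)\le d_j\le1,\qquad\sum_{i>j}a_i\le d_j^2 .
\]
Apply \eqref{action} to the partial sum $\sum_{i<j}a_if_i$, with $c=0$ and $\eps=\eps_j$. The corresponding $P$ satisfies $\|P\|_\infty\le d_j$. Up to a constant, the action of a closed measure for $L+\eps_jV$ is then
\[
\int\big[L-P\cdot(v-\omega)+jd_j^2f_j\big]d\mu+O(d_j^2).
\]
Consider Haar measure on $\{k_j\cdot x=0\}$, with velocity equal to the orthogonal projection of $\omega$ on $k_j^\perp$. It is closed, and for it this expression is $O(d_j^2)$. Hence every minimizer $\mu_j$ satisfies
\[
E(\mu_j)\lesssim d_j,\qquad\int f_j\,d\mu_j\lesssim1/j .
\]
Since $\av{f_j}=1$, we get $W(\mu_j,\mu_0)\gtrsim1/|k_j|$ for large $j$. In case (i) we have $\log(1/\eps_j)/\log|k_j|\to1+2\sigma$. Together with Theorem \ref{upper}, this proves (i).

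Since $\mu_j$ is closed and $f_j^2\le2f_j$,
\[
|k_j\cdot\rho(\mu_j)|=\Big|\int f_j\,k_j\cdot v\,d\mu_j\Big|\lesssim|k_j|\,d_j/\sqrt j .
\]
So $|\rho(\mu_j)-\omega|\ge d_j/2\ge j\eps_j/2$ for large $j$, which proves (ii).
\end{proof}

\section{Linear response without KAM theory}\label{sec:resp}

\begin{theorem}[Linear response]\label{response}
Let $\sigma<\infty$, let $V\in C^s$ with $s>1+\sigma$, and let $\varphi\in C^\infty(T^*\T^n)$. Let $u$ and $\psi$ solve
\[
\omega\cdot\nabla u=V-\av V,\qquad\omega\cdot\nabla\psi=\varphi(\cdot,0)-\av{\varphi(\cdot,0)},
\]
and put $\xi=\partial_p\varphi(\cdot,0)-g\nabla\psi$. Then, as $(c,\eps)\to0$ and uniformly in $\mu\in\MM(c,\eps V)$,
\[
\int\varphi\,d\mu=\int\varphi\,d\mu_0+\av{\xi\cdot(c+\eps\nabla u)}+o(|c|+|\eps|).
\]
\end{theorem}

The main step needs no Diophantine condition, and we shall use it again in Section \ref{sec:exact}.

\begin{lemma}\label{quadratic}
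Let $\omega$ be non-resonant and let $u\in C^1$ solve $\omega\cdot\nabla u=V-\av V$. Put $P=c+\eps\nabla u$ and $\delta=|c|+|\eps|$. As $\delta\to0$, uniformly in $\mu\in\MM(c,\eps V)$, we have $W(\pi_*\mu,m)\to0$ and
\[
\int\big[L-P\cdot(v-\omega)\big]d\mu=-\tfrac12\av{gP\cdot P}+o(\delta^2),\qquad\int|p-P|^2d\mu=o(\delta^2).
\]
In particular $\tilde\alpha(c)=\frac12\av gc\cdot c+o(|c|^2)$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $E(\mu)\lesssim\delta$. So every weak limit of the measures $\pi_*\mu$ is invariant under the linear flow, and equals $m$. The functions $gP\cdot P/\delta^2$ are uniformly bounded and equicontinuous. Hence \eqref{young} gives, for a constant $C$,
\begin{align*}
\int\big[L-P\cdot(v-\omega)\big]d\mu&\ge C^{-1}\int|p-P|^2d\mu-\int Q(x,P)\,d\mu\\
&=C^{-1}\int|p-P|^2d\mu-\tfrac12\av{gP\cdot P}+o(\delta^2).
\end{align*}

For the opposite bound fix $\eta>0$. Approximating $g$ and $g\nabla u$ by trigonometric polynomials, we find a trigonometric polynomial $\chi:\T^n\to\R^n$, linear in $(c,\eps)$, such that
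\[
|D\chi\,\omega+\av{gP}-gP|\le\eta\delta .
\]
Let $\mu'$ be the image of $m$ under
$\theta\mapsto\big(\theta+\chi(\theta),\,(\mathrm{Id}+D\chi(\theta))(\omega+\av{gP})\big)$.
This measure is closed, and $|v-\omega-gP|\le\eta\delta+o(\delta)$ on its support. By \eqref{basic} and \eqref{cubic},
\[
\int\big[L-P\cdot(v-\omega)\big]d\mu'\le-\tfrac12\av{gP\cdot P}+C\eta^2\delta^2+o(\delta^2).
\]
Since $\mu$ minimizes \eqref{action} and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{response}]
Choose $\tau$ and $s'$ with $1+\sigma<1+\tau<s'<s$. Then $V\in H^{s'}$, so $u\in C^1$ by \eqref{russ}. The function $\psi$ is smooth. Since $\mu$ is closed,
\[
0=\int\nabla\psi\cdot v\,d\mu=\int\varphi(x,0)\,d\mu-\int\varphi\,d\mu_0+\int g\nabla\psi\cdot p\,d\mu+O(\delta^2).
\]
Expanding $\varphi$ in $p$ gives $\int\varphi\,d(\mu-\mu_0)=\int\xi\cdot p\,d\mu+O(\delta^2)$. By Lemma \ref{quadratic} we may replace $p$ by $P$, and then $\mu$ by $m$, with an error $o(\delta)$.
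\end{proof}

\begin{remark}
Proposition \ref{lacunary}(ii) shows that the threshold $1+\sigma$ cannot be lowered. It also shows that linear response fails for some $C^\infty$ potential when $\sigma=\infty$. For almost every $\omega$ the threshold is $n$. By comparison, perturbations that are small in $C^s$ with $s<2n$ can destroy the torus \cite{CW}.
\end{remark}

\section{The exact exponent in the cohomology class}\label{sec:exact}

\begin{theorem}[Exact H\"older exponent]\label{main}
Suppose that $L$, the torus and the conjugacy are real analytic, and let $\omega$ be non-resonant of type $\sigma\le\infty$. Then the H\"older exponent of $c\mapsto\MM(c)$ at $c_0$ equals $1/(1+\sigma)$.
\end{theorem}

Theorem \ref{upper} gives one inequality. The next three subsections prepare the proof of the other.

\subsection{H\"older continuity and small divisors}

The following lemma is immediate for Diophantine $\omega$. Its purpose is to include the Liouville case.

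\begin{lemma}\label{divisors}
Suppose that, for some $\beta\in(0,1]$,
\begin{equation}\label{holder}
W(\pi_*\mu,m)\lesssim|c|^\beta\qquad\text{for all }|c|\le1,\ \mu\in\MM(c).
\end{equation}
Then $|\hat g(l)|\lesssim|l\cdot\omega|^{\kappa_0}$ for all $l\ne0$, where $\kappa_0=\beta/(8n+16)$.
\end{lemma}

\begin{proof}
Let $\delta=|c|$ be small, let $\mu\in\MM(c)$, and let $u$ be as in (M3). Put $h=\delta^{\beta/(n+2)}$. Let $q$ be the convolution of $c+\nabla u$ with a standard mollifier of radius $h$. Then $q-c$ is a gradient.

\emph{Step 1: estimates on $q$.} Integrating the equation
\begin{equation}\label{hj}
\omega\cdot\nabla u=\tilde\alpha(c)-Q(x,c+\nabla u)
\end{equation}
against $m$ gives $\av{|c+\nabla u|^2}\lesssim\delta^2$, and then $\av{|\omega\cdot\nabla u|}\lesssim\delta^2$. Hence $\|q\|_\infty\lesssim\delta h^{-n/2}\le h$, and the functions $|q-c|^2$ and $\omega\cdot(q-c)$ have Lipschitz constants $\lesssim\delta^2h^{-n-1}$. By \eqref{holder},
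\begin{equation}\label{transfer}
\Big|\int\omega\cdot(q-c)\,d\mu\Big|+\Big|\int|q-c|^2d\mu-\av{|q-c|^2}\Big|\lesssim h\delta^2 .
\end{equation}
For bounded $p$ and $|x-x'|\le h$ we have $Q(x,p)\le(1+Ch)Q(x',p)$. So \eqref{hj} and Jensen's inequality give
\begin{equation}\label{subsol}
H(x,q)\le\alpha(c)+Ch|q|^2 .
\end{equation}
Since $\int(L-q\cdot v)\,d\mu=-\alpha(c)$, inequality \eqref{young} yields $\int|p-q|^2d\mu\lesssim h\int|q|^2d\mu$. Together with $E(\mu)\lesssim\delta$, this gives
\begin{equation}\label{pq}
\int|p-q|^2d\mu\lesssim h\delta^2,\qquad\int|p|^3d\mu\lesssim\int\big(|q|^3+|p-q|^2\big)d\mu\lesssim h\delta^2 .
\end{equation}

\emph{Step 2: expansion of $\tilde\alpha$.} We use \eqref{cubic} and \eqref{pq}, and then closedness and \eqref{transfer}:
\begin{align*}
c\cdot(\rho(\mu)-\omega)-2\tilde\alpha(c)&=\int\big[2L-c\cdot(v-\omega)\big]d\mu\\
&=\int(q-c)\cdot(v-\omega)\,d\mu+O(h^{1/2}\delta^2)=O(h^{1/2}\delta^2).
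\end{align*}
By (M2), the derivative of $\tilde\alpha(c)/|c|^2$ along any ray is therefore $O(|c|^{\beta/(2n+4)-1})$ almost everywhere. Lemma \ref{quadratic} gives the limit at the origin. Integrating, we obtain
\begin{equation}\label{alphaexp}
\tilde\alpha(c)=\tfrac12\av gc\cdot c+O(h^{1/2}\delta^2).
\end{equation}

\emph{Step 3: Fourier coefficients.} By \eqref{young}, \eqref{holder} and \eqref{alphaexp},
\[
\int|p-c|^2d\mu\lesssim\int Q(x,c)\,d\mu-\tilde\alpha(c)\lesssim h^{1/2}\delta^2 .
\]
Then \eqref{pq} and \eqref{transfer} give $\av{|q-c|^2}\lesssim h^{1/2}\delta^2$. Hence $Q(x,q)-\frac12gc\cdot c$ is $O(h^{1/4}\delta^2)$ in $L^1(m)$. Consider the function
\[
\alpha(c)-H(x,q)=\tilde\alpha(c)-\omega\cdot(q-c)-Q(x,q).
\]
Its mean is $O(h^{1/4}\delta^2)$ by \eqref{alphaexp}, and its negative part has mean $O(h\delta^2)$ by \eqref{subsol}. So its norm in $L^1(m)$ is $O(h^{1/4}\delta^2)$. Since $q-c$ is a gradient, taking the $l$-th Fourier coefficient gives
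\[
|\hat g(l)c\cdot c|\lesssim\delta\,|l\cdot\omega|+h^{1/4}\delta^2 .
\]
The direction of $c$ is arbitrary and $\hat g(l)$ is symmetric. If $|l\cdot\omega|$ is small we choose $\delta=|l\cdot\omega|^{1/2}$. Otherwise there is nothing to prove.
\end{proof}

\subsection{Localization of minimizing measures at a resonance}

Let
\[
\T_s=\{\theta\in\C^n/\Z^n:|\operatorname{Im}\theta|<s\},\qquad U(s,R)=\T_s\times\{I\in\C^n:|I|<R\},
\]
and let $\|\cdot\|_s$ be the supremum norm on $\T_s$. Fix $s_0\in(0,1)$ such that $H$ is holomorphic, with $\operatorname{Re}\partial_p^2H$ positive definite, near the closure of $U(4s_0,4s_0)$.

\begin{definition}
A \emph{chart} of width $s\in[s_0/2,s_0]$ is a pair $K=(\Phi,P)$ with the following properties. The maps $\Phi-\mathrm{id}$ and $P$ are holomorphic from $\T_s$ to $\C^n$ and real on $\T^n$. The form $D\Phi^TP\cdot d\theta$ is closed. The \emph{size}
\[
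\|\Phi-\mathrm{id}\|_s+\|D\Phi-\mathrm{Id}\|_s+\|P\|_s
\]
is at most a constant $a_*$. We put
\[
H_K(\theta,I)=H\big(\Phi(\theta),\,P(\theta)+D\Phi(\theta)^{-T}I\big).
\]
\end{definition}

The Lagrangian of $H_K$ is $L_K(\theta,v)=L(\Phi,D\Phi\,v)-P\cdot D\Phi\,v$. The tangent map of $\Phi$ sends its minimizing measures onto $\MM(c_K)$, where $c_K=\av{D\Phi^TP}$. We fix $a_*$ so small that the following hold uniformly over all charts:
\begin{itemize}
\item $\Phi$ is a $2$-bi-Lipschitz diffeomorphism of $\T^n$ with Jacobian at least $1/2$;
\item $|c_K|\le2\|P\|_s\le1$;
\item on $U(s,s_0)$ the function $H_K$ is holomorphic, its first two $I$-derivatives are bounded, and $\operatorname{Re}\partial_I^2H_K\gtrsim\mathrm{Id}$.
\end{itemize}

From now on $k\in\Z^n$ is primitive, and we write $y=k\cdot\theta\in\R/\Z$. We call a measure \emph{localized} if on its support $y$ takes values in an arc $\mathcal J$ of length $1/2$. If a minimizing measure of $L_K$ is localized, its image $\mu\in\MM(c_K)$ satisfies
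\begin{equation}\label{far}
W(\pi_*\mu,m)\ge\frac1{64|k|}.
\end{equation}
Indeed, the function $\operatorname{dist}(k\cdot\Phi^{-1}(x),\mathcal J)$ is $2|k|$-Lipschitz, vanishes on the support of $\mu$, and has mean at least $1/32$.

The next lemma bounds the resonant potential at \emph{every} point of the support. A bound on its average would not suffice, since it would allow rare crossings of high barriers.

\begin{lemma}\label{local}
Let $K$ be a chart, let $M\ge|k|$ be sufficiently large, and let $0<\eta\le M^{-20}$. Let $\Delta:\R/\Z\to[0,\infty)$ and $w:\R/\Z\to k^\perp$ be smooth, with $\min\Delta=0$, $|\Delta''|\le M$ and $|w'|\le M$. Suppose that, for some $e\in\R$ and all $\theta\in\T^n$,
\[
|H_K(\theta,0)-e+\Delta(y)|\le\eta,\qquad|\partial_IH_K(\theta,0)-w(y)|\le M\sqrt{\Delta(y)+\eta}.
\]
Then $\Delta(y)\lesssim M^3\eta^{1/8}$ on the support of every ergodic minimizing measure of $L_K$.
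\end{lemma}

\begin{proof}
The function $L_K(\theta,\cdot)$ attains its minimum $-H_K(\theta,0)$ at $\partial_IH_K(\theta,0)$. Thus $L_K+e\ge\Delta-\eta$ everywhere, and
\[
L_K+e\lesssim M^2(\Delta+\eta)+|v-w(y)|^2
\]
whenever the right-hand side is at most $1$. Testing with Haar measure on a torus $\{y=y_0\}$ with $\Delta(y_0)=0$, with velocity $w(y_0)$, shows that the minimal action is $-e+O(M^2\eta)$. Let $\Lambda$ be $L_K$ minus its minimal action. Then
\begin{equation}\label{twosided}
\Lambda\ge\Delta-C_1M^2\eta,\qquad\Lambda\lesssim M^2(\Delta+\eta)+|v-w(y)|^2,
\end{equation}
where the second bound holds under the same proviso. Let $u$ be given by (M3) for $L_K$ and the class $0$. Put
\[
Z=\{\theta:\Delta(y)\le C_1M^2\eta\},\qquad h=\eta^{1/4}.
\]

\emph{Step 1: the set $u(Z)$ has Lebesgue measure $\lesssim M^4h$.}
Divide $\R/\Z$ into $O(1/h)$ arcs of length at most $h$. Let $\theta_1,\theta_2\in Z$ have their coordinates $y_1,y_2$ in the same arc. Since $|\Delta'|^2\le2M\Delta$, we have $\Delta\lesssim M^2h^2$ on this arc.

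Starting from $\theta_1$, move for unit time with velocity $w(y_1)+(y_2-y_1)k/|k|^2$. By \eqref{twosided} this path has $\Lambda$-action $\lesssim M^4h^2$, and it ends on the torus $\{y=y_2\}$. This torus is connected. Its intrinsic diameter is $\lesssim|k|$, because the integer vectors $k_ie_j-k_je_i$ span $k^\perp$. So we can continue to $\theta_2$ in time $T=\eta^{-1/2}$ with a constant velocity $w(y_2)+z/T$, where $z\in k^\perp$ and $|z|\lesssim M$. The action of this second path is
\[
\lesssim T(M^4\eta+M^2T^{-2})\lesssim M^4h^2 .
\]
By (M3) and symmetry, $|u(\theta_2)-u(\theta_1)|\lesssim M^4h^2$. Summing over the arcs proves the claim.

\emph{Step 2: recurrence.}
Let $S$ be the projected support of an ergodic minimizing measure. Choose an orbit $\theta(t)$ in the support all of whose forward tails are dense in it. By (M3), the function $f(t)=u(\theta(t))$ is $C^1$, with $f'=\Lambda(\theta,\dot\theta)$. By \eqref{twosided}, $f'(t)>0$ whenever $\theta(t)\notin Z$.

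Let $a$ lie strictly between $\min_Su$ and $\max_Su$. There are times $t_1<t_2$ with $f(t_1)>a>f(t_2)$. At the last time $t\in[t_1,t_2]$ with $f(t)=a$ we have $f'(t)\le0$. So $a\in u(Z)$. By Step 1, the oscillation of $u$ on $S$ is $\lesssim M^4h$.

\emph{Step 3: conclusion.}
Let $\Delta_0\ge4C_1M^2\eta$ be the value of $\Delta$ at a point of $S$. Velocities on the support are bounded by (M1), and $|\Delta'|\,|k|\le M^2$. So along the orbit through this point we have $\Lambda\ge\Delta_0/4$ during a time $\gtrsim\Delta_0/M^2$. By Step 2, $\Delta_0^2/M^2\lesssim M^4h$.
\end{proof}

\subsection{A KAM scheme at a resonant frequency}

Let $\nu\in k^\perp$ satisfy
\begin{equation}\label{dck}
|l\cdot\nu|\ge\gamma|l|^{-\tau_1}\qquad\text{for all }l\in\Z^n\setminus\Z k .
\end{equation}
We say that a chart $K$ of width $s$ has \emph{defect at most $r$} if, for some $e\in\R$,
\[
\|H_K(\cdot,0)-e\|_s\le r^2,\qquad\|\partial_IH_K(\cdot,0)-\nu\|_s\le r .
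\]

\begin{proposition}\label{scheme}
Given $\kappa\in(0,1/4)$ and $\tau_1>0$, the following holds for all sufficiently small $\gamma$. Let $|k|\le1/\gamma$ and let $\nu$ satisfy \eqref{dck}. Let $K_0=(\Phi_0,P_0)$ be a chart of width $s_0$, size at most $a_*/2$ and defect at most $r_0>0$, where $r_0^{1-4\kappa}\le\gamma$. Then there are a class $c$ with $|c|\le2\|P_0\|_{s_0}+2\gamma$ and a measure $\mu\in\MM(c)$ satisfying \eqref{far}.
\end{proposition}

We need the classical averaging lemma \cite{N,P}, whose proof we recall in the form required. Let $[f]$ be the average of $f$ under translations by the subtorus $\{k\cdot\theta=0\}$. It keeps exactly the Fourier modes in $\Z k$.

\begin{lemma}\label{averaging}
Assume \eqref{dck}, and let $A=\tau_1+n+2$. There is $C=C(n,\tau_1)$ with the following property. Let $f$ be real analytic on $U(s,R)$ with $|f|\le\epsilon$, let $0<d<s<1$ and $N\in\mathbb N$, and suppose that
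\[
\zeta:=C(N/d)^A\,\frac{\epsilon}{\gamma R}\le1 .
\]
Then there is a real analytic symplectic map $\Psi=(\Psi_1,\Psi_2):U(s-d,R/2)\to U(s,R)$, with $|\Psi_1-\theta|\le\zeta$ and $|\Psi_2-I|\le\zeta R$, such that
\begin{gather*}
(\nu\cdot I+f)\circ\Psi=\nu\cdot I+G+f_*,\\
G=[G],\qquad|G-[f]|\le\zeta\epsilon,\qquad|f_*|\le2^{-N}\epsilon .
\end{gather*}
\end{lemma}

\begin{proof}
Start with $G_0=0$ and $f_0=f$. We perform $N$ steps, each of which reduces the width by $d/N$ and the radius by $R/(2N)$. At step $i$ we solve $\{\nu\cdot I,\chi\}=[f_i]-f_i$ in Fourier series. After giving up a third of the allowed width, we have $|\chi|\lesssim\gamma^{-1}(N/d)^{\tau_1+n}\sup|f_i|$. Let $X^t$ be the Hamiltonian flow of $\chi$. Composing $\nu\cdot I+G_i+f_i$ with $X^1$ gives
\[
G_{i+1}=G_i+[f_i],\qquad f_{i+1}=\int_0^1\big\{G_i+tf_i+(1-t)[f_i],\chi\big\}\circ X^t\,dt .
\]
Assume inductively that $|f_i|\le(\zeta/2)^i\epsilon$ and $|G_i|\le2\epsilon$. If $C$ is large, Cauchy's estimates show that $X^t$ moves $\theta$ by at most $2^{-i}\zeta d/(10N)$ and $I$ by at most $2^{-i}\zeta R/(10N)$. They also give $\sup|f_{i+1}|\le(\zeta/2)\sup|f_i|$. So the induction continues, and summing over $i$ gives the stated bounds.
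\end{proof}

\begin{proof}[Proof of Proposition \ref{scheme}]
Suppose that the conclusion fails. By \eqref{far}:
\begin{itemize}
\item[$(*)$] if $K=(\Phi,P)$ is a chart with $\sup|P|\le\|P_0\|_{s_0}+\gamma$, then $L_K$ has no localized minimizing measure.
\end{itemize}
Let $K=(\Phi,P)$ be a chart of width $s$ and defect at most $r\le r_0$. Put
\[
t=r^\kappa,\qquad R=r/t,\qquad\lambda=\log(1/r),\qquad d=1/\lambda .
\]
Then $R/\gamma\le t^3$ and $|k|\le1/r$. We shall construct a chart of width $s-3d$ and defect at most $r^2$. For this chart, and for all auxiliary charts, the size increases by at most $t$, and $\sup|P|$ increases by at most $R$.

We apply this construction successively with $r=r_0,r_0^2,r_0^4,\dots$. For small $\gamma$, the sums of the corresponding numbers $3d$, $t$ and $R$ are less than $s_0/2$, $a_*/2$ and $\gamma$ respectively. So $(*)$ applies to every chart that occurs. Below, $a$ denotes positive constants independent of $r$, $k$ and $\gamma$.

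\emph{Step 1: averaging.}
On $U(s,R)$ the function $f=H_K-e-\nu\cdot I$ is $O(R^2)$. Apply Lemma \ref{averaging} with $N=\lceil\lambda^3\rceil$. We have $\zeta\lesssim\lambda^{4A}t^3$, so $\zeta\le t^2$. With $\eta=2^{-N}$ we obtain
\[
\mathcal H:=H_K\circ\Psi=e+\nu\cdot I+G+f_*,\qquad|f_*|\le\eta .
\]
By Cauchy's estimates, on $U(s-d,R/4)$ the matrix $\partial_I^2G$ is bounded, and
\begin{equation}\label{Gbounds}
\operatorname{Re}\partial_I^2G\gtrsim\mathrm{Id},\qquad G(\theta,0)=O(r^2),\qquad\partial_IG(\theta,0)=O(r).
\end{equation}

\emph{Step 2: a family of charts.}
Let $\hat k=k/|k|$, and let $\mathcal B$ be the closed real ball of radius $rt^{-1/2}$ in $k^\perp$. For $\theta\in\T_{s-d}$ and $b\in\mathcal B$ consider the function
\[
J\longmapsto\hat k\cdot\partial_IG(\theta,b+J\hat k),\qquad|J|<R/8 .
\]
The real part of its derivative is $\gtrsim1$, and its value at $0$ is $O(r+|b|)=o(R)$. So it has a unique zero $J(\theta,b)=O(r+|b|)$. This zero is analytic in $(\theta,b)$, real for real $\theta$, and depends on $\theta$ only through $y$. Put
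\[
I_b=b+J(\theta,b)\hat k,\qquad F(\theta,b)=G(\theta,I_b),\qquad w_b=\nu+\partial_IG(\theta,I_b).
\]
Then $k\cdot w_b=0$ and $w_b-\nu=\partial_bF$, and $\partial_b^2F$ is bounded.

The form $I_b\cdot d\theta$ is closed, so $(\Phi',P')(\theta):=\Psi(\theta,I_b(\theta))$ is a Lagrangian embedding. On $\T_{s-2d}$ it satisfies
\[
|\Phi'-\mathrm{id}|\le t^2,\qquad|D\Phi'-\mathrm{Id}|\lesssim t^2/d,\qquad|P'|\lesssim rt^{-1/2}.
\]
Hence
\[
K_b=\big(\Phi\circ\Phi',\ P\circ\Phi'+D\Phi(\Phi')^{-T}P'\big)
\]
is a chart of width $s-2d$ with the announced bounds.

By construction $H_{K_b}(\theta,0)=\mathcal H(\theta,I_b(\theta))$. Denote the gradient of this function by $Y$. Since $DI_b$ is symmetric, the Hamiltonian vector field of $\mathcal H$ on the graph of $I_b$ is
$(\partial_I\mathcal H,\,DI_b\,\partial_I\mathcal H)-(0,Y)$.
Applying $D\Psi$ and taking the first component, we find
\[
\partial_IH_{K_b}(\theta,0)=\partial_I\mathcal H-(D\Phi')^{-1}\,\partial_I\Psi_1\,Y .
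\]
Here $|\partial_I\Psi_1|\lesssim t^2/R=t^3/r$. Therefore, on $\T_{s-2d}$,
\begin{equation}\label{Kb}
\begin{aligned}
|H_{K_b}(\theta,0)-e-\nu\cdot b-F(\theta,b)|&\le\eta,\\
|\partial_IH_{K_b}(\theta,0)-w_b|&\le r^{-1}|\nabla_\theta F|+r^{-2}\eta .
\end{aligned}
\end{equation}

\emph{Step 3: the resonant potential is almost constant.}
Fix $b\in\mathcal B$ and let $\Delta=\max_{\T^n}F(\cdot,b)-F(\cdot,b)$, regarded as a function of $y$. It is holomorphic and bounded by $1$ for $|\operatorname{Im}y|<(s-d)|k|$. This strip contains $\{|\operatorname{Im}y|<s_0/4\}$. In particular $\Delta''$ and $w_b'$ are bounded on the real circle, and there $|\nabla_\theta F|\lesssim|k|\sqrt\Delta$.

By \eqref{Kb}, Lemma \ref{local} applies to $K_b$ with $M=r^{-3}$. So $\Delta\le\exp(-a\lambda^3)$ on the support of an ergodic minimizing measure of $L_{K_b}$. This support is the closure of an orbit, hence connected. By $(*)$, its image under $y$ contains an arc of length $1/2$.

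Apply the two-constants theorem in the annulus $\{|\operatorname{Im}y|<s_0/4\}$ slit along this arc. Up to translation this is a fixed domain. We get $\Delta\le\exp(-a\lambda^3)$ on the whole real circle, with a smaller $a$. Hadamard's three-lines theorem then gives $|\Delta|\le\exp(-ad\lambda^3)$ for $|\operatorname{Im}y|\le(s-2d)|k|$. Writing $\bar F(b)=\av{F(\cdot,b)}$, we conclude that
\begin{equation}\label{flat}
|F(\theta,b)-\bar F(b)|\le2\exp(-a\lambda^2)\qquad(\theta\in\T_{s-2d},\ b\in\mathcal B).
\end{equation}

\emph{Step 4: correcting the frequency.}
By \eqref{Gbounds} we have $\bar F(b)\ge a|b|^2-Cr^2$ and $\bar F(0)\le Cr^2$. So $\bar F$ attains its minimum over $\mathcal B$ at a point $b_*=O(r)$, and $\partial_b\bar F(b_*)=0$. The set $\mathcal B$ contains the ball of radius $r$ around $b_*$, and $\partial_b^2F$ is bounded. So \eqref{flat} and Taylor's formula give
\[
|w_{b_*}-\nu|=|\partial_bF(\theta,b_*)|\lesssim\exp(-a\lambda^2/2)\qquad\text{on }\T_{s-2d}.
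\]
By \eqref{flat} and Cauchy's estimate, $|\nabla_\theta F|\lesssim\lambda\exp(-a\lambda^2)$ on $\T_{s-3d}$. These quantities, like $\eta$, are smaller than any fixed power of $r$. By \eqref{Kb}, the chart $K_{b_*}$ has defect at most $r^2$ on $\T_{s-3d}$. This completes the construction.

\emph{Step 5: the limit.}
By Montel's theorem, a subsequence of the successive charts converges to a chart $K$ of width $s_0/2$ and defect zero, to which $(*)$ applies. Thus $H_K(\cdot,0)$ is a constant $e$, and $\partial_IH_K(\cdot,0)=\nu$. It follows that $L_K\ge-e$, with equality at $v=\nu$. Haar measure on $\{k\cdot\theta=0\}$ with velocity $\nu$ is then a localized minimizing measure. This contradicts $(*)$.
\end{proof}

\subsection{The lower bound for every analytic Lagrangian}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{upper} the exponent is at least $1/(1+\sigma)$. Suppose that it is larger. Then \eqref{holder} holds for some $\beta\in(1/(1+\sigma),1]$. Let $\kappa_0$ be given by Lemma \ref{divisors}. Choose $0<\tau'<\sigma$ with
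\begin{equation}\label{choice}
\beta(1+\tau')>1 .
\end{equation}
If $\sigma=\infty$, we also require $1/(1+\tau')<\kappa_0/32$. There are arbitrarily large primitive vectors $k$ with $|k\cdot\omega|\le|k|^{-\tau'}$. For such a vector put $\delta=|k|^{-1-\tau'}$, so that $\operatorname{dist}(\omega,k^\perp)\le\delta$.

\emph{Step 1: choice of the resonant frequency.}
Consider the ball of radius $\delta$ in $k^\perp$ centred at the projection of $\omega$. If $l\notin\Z k$, the projection of $l$ on $k^\perp$ has length $|l\wedge k|/|k|\ge1/|k|$. So the part of the ball where $|l\cdot\nu|<z$ has relative measure $\lesssim z|k|/\delta$. Summing over $l$, we find $\nu\in k^\perp$ such that $|\nu-\omega|\le2\delta$ and
\begin{equation}\label{nu}
|l\cdot\nu|\gtrsim\delta\,|k|^{-1}|l|^{-n-1}\qquad(l\notin\Z k).
\end{equation}

We claim that, for large $k$, \eqref{dck} holds with $\gamma=\delta^{1+\kappa_0/32}$ and with $\tau_1$ independent of $k$. If $\sigma=\infty$, this follows from \eqref{nu} and the choice of $\tau'$, with $\tau_1=n+1$. Otherwise fix $\tau>\sigma$. For $0<|l|\le\delta^{-1/(2\tau+2)}$ we have $|l\cdot\nu|\ge|l\cdot\omega|-2\delta|l|\ge\delta$. For larger $l$ we have $|k|\le1/\delta\le|l|^{2\tau+2}$. So \eqref{nu} gives the claim with $\tau_1=n+2\tau+3$.

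\emph{Step 2: the initial chart.}
Analyticity gives $|\hat g(l)|\lesssim e^{-8\pi s_0|l|}$. Taking the geometric mean with the bound of Lemma \ref{divisors},
\[
|\hat g(l)|\lesssim|l\cdot\omega|^{\kappa_0/2}e^{-4\pi s_0|l|}\qquad(l\neq0).
\]
Write $g=\av g+g_1+g_2$, where $g_1$ contains the modes with $|l\cdot\omega|\ge\delta^{1/2}$. Let $\Gamma$ be the matrix-valued solution of $\omega\cdot\nabla\Gamma=g_1$ with zero mean. On $\T_{3s_0/2}$ we have
\[
|g_2|\lesssim\delta^{\kappa_0/4},\qquad|\Gamma|+|\nabla\Gamma|\lesssim\delta^{-1/2}.
\]
Put $c_1=\av g^{-1}(\nu-\omega)=O(\delta)$ and
\[
S=-\tfrac12\,\Gamma c_1\cdot c_1,\qquad\Phi_0=\mathrm{id}+\Gamma c_1,\qquad P_0=(c_1+\nabla S)\circ\Phi_0 .
\]
Then $K_0=(\Phi_0,P_0)$ is a chart of width $s_0$ and size $O(\delta^{1/2})$, with $\|P_0\|_{s_0}\lesssim\delta$. From \eqref{normal} we obtain, on $\T_{s_0}$,
\begin{align*}
H(\Phi_0,P_0)&=\omega\cdot c_1+\tfrac12\av gc_1\cdot c_1+O(\delta^{2+\kappa_0/4}),\\
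\partial_pH(\Phi_0,P_0)&=\nu+g_1c_1+O(\delta^{1+\kappa_0/4}),\\
D\Phi_0\,\nu&=\nu+g_1c_1+O(\delta^{3/2}).
\end{align*}
Since $\partial_IH_{K_0}(\cdot,0)=D\Phi_0^{-1}\partial_pH(\Phi_0,P_0)$, the chart has defect at most $r_0=C\delta^{1+\kappa_0/8}$.

\emph{Step 3: conclusion.}
Take $\kappa=\kappa_0/100$. For large $k$ we have $r_0^{1-4\kappa}\le\gamma$ and $|k|\le1/\gamma$. Proposition \ref{scheme} provides a class $c=O(\delta)$ and a measure $\mu\in\MM(c)$ such that
\[
\frac1{64|k|}\le W(\pi_*\mu,m)\lesssim\delta^\beta=|k|^{-\beta(1+\tau')}.
\]
Since $|k|$ is arbitrarily large, this contradicts \eqref{choice}.
\end{proof}

\begin{remark}
Since $\sigma\ge n-1$, the exponent in Theorem \ref{main} never exceeds $1/n$. At an analytic Diophantine torus, the map $c\mapsto\MM(c)$ is therefore differentiable against every smooth observable, by Theorem \ref{response}, but is never Lipschitz in the Wasserstein distance.
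\end{remark}

\begin{thebibliography}{99}

\bibitem{B} S. Bolotin (notes by), \emph{Open problems}, workshop ``New connections between dynamical systems and PDE's'', American Institute of Mathematics, 2003.

\bibitem{Ch} C.-Q. Cheng, \emph{Birkhoff--Kolmogorov--Arnold--Moser tori in convex Hamiltonian systems}, Comm. Math. Phys. 177 (1996), 529--559.

\bibitem{CW} C.-Q. Cheng and L. Wang, \emph{Destruction of Lagrangian torus for positive definite Hamiltonian systems}, Geom. Funct. Anal. 23 (2013), 848--866.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation}, Invent. Math. 206 (2016), 29--55.

\bibitem{EG} L. C. Evans and D. Gomes, \emph{Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. 157 (2001), 1--33.

\bibitem{F} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes, 2008.

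\bibitem{GS} S. Galatolo and A. Sorrentino, \emph{Quantitative statistical stability and linear response for irrational rotations and diffeomorphisms of the circle}, Discrete Contin. Dyn. Syst. 42 (2022); arXiv:2006.15937.

\bibitem{Go} D. Gomes, \emph{Perturbation theory for viscosity solutions of Hamilton--Jacobi equations and stability of Aubry--Mather sets}, SIAM J. Math. Anal. 35 (2003), 135--147.

\bibitem{Man} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

\bibitem{Mat} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991), 169--207.

\bibitem{N} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

\bibitem{P} J. P\"oschel, \emph{Nekhoroshev estimates for quasi-convex Hamiltonian systems}, Math. Z. 213 (1993), 187--216.

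\bibitem{R} H. R\"ussmann, \emph{On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus}, Lecture Notes in Phys. 38, Springer, 1975, 598--624.

\bibitem{SZZ} A. Sorrentino, J. Zhang and S. Zhu, \emph{Statistical regularity and linear response of Mather measures for Tonelli Lagrangian systems}, arXiv:2603.11576 (2026).

\bibitem{TZZ} S. N. T. Tu, J. Zhang and S. Zhu, \emph{Convergence rate of Birkhoff average for toral quasi-periodic rotations and applications}, arXiv:2608.02489 (2026).

\end{thebibliography}

\end{document}
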